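\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\cc}[1]{\mathcal{#1}}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\bw}{bw}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title{The Inessential Parts of a Tree-Decomposition\\ which Distinguishes Tangles of Every Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Erde showed that the $k$-tangles of a graph can be distinguished by a canonical tree-decomposition in which the torso of every part containing no $k$-tangle has branch-width $<\!k$. He conjectured that this can be done for all $k$ at once, with each tree-decomposition refining the one before. In this paper we determine, for every $k$, the best bound on the branch-width that such a sequence can guarantee. It is the conjectured $k-1$ for $k\le 7$, it is larger for every $k\ge 8$, and it equals $\lfloor(3k-15)/2\rfloor$ for $k\ge 35$. In particular the conjecture is false. We also strengthen Erde's theorem for a fixed $k$, keeping the bound $<\!k$ while distinguishing tangles of lower order as well.
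\end{abstract}

\section{Introduction}
The blocks of a graph are arranged along a tree, and Tutte's decomposition splits each block further into $3$-connected pieces and cycles. This picture has two attractive features. The decomposition at one level of connectivity refines the decomposition at the level before, and those pieces which are not highly connected have a simple structure. We will determine how far these two features can be kept together at higher connectivity.

There the highly connected pieces are the \emph{$k$-tangles} of Robertson and Seymour \cite{GMX}.\footnote{The terms used in the introduction are defined in Section \ref{s:back}. All graphs are finite.} They proved that the tangles of a graph can be distinguished by a tree-decomposition, and that a graph without a $k$-tangle has branch-width $<\!k$. Carmesin, Diestel, Hamann and Hundertmark \cite{CDHH} distinguished the $k$-tangles by a tree-decomposition which is \emph{canonical}, that is, invariant under the automorphisms of the graph. Some parts of such a tree-decomposition may contain no $k$-tangle, and we call these \emph{$k$-inessential}. Erde showed that they are as simple as one could hope.

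\begin{theorem}[Erde \cite{Erde}]\label{t:erde}
Let $G$ be a graph and $k\ge3$. Then the $k$-tangles of $G$ are distinguished efficiently by a canonical tree-decomposition of adhesion $<\!k$ all of whose $k$-inessential parts have torsos of branch-width $<\!k$.
\end{theorem}

Albrechtsen extended this work to abstract separation systems \cite{Alb1} and to infinite graphs \cite{Alb3}, and showed how to refine the essential parts optimally \cite{Alb2}. These results all concern the tangles of one fixed separation system, which for graphs means one fixed order $k$. The tangle structure trees of von Bergen and Diestel \cite{vBD} also display tangles together with certificates for their absence, but they are not tree-decompositions.

On the other hand, Diestel, Hundertmark and Lemanczyk \cite{DHL} distinguished the tangles of all orders by a single canonical nested set of separations. Taking its separations of order $<\!k$, for $k=1,2,\dots$, gives a sequence of finer and finer tree-decompositions. Erde asked whether the branch-width of their inessential parts can be bounded, and proposed the following extension of Theorem \ref{t:erde}.

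\begin{conjecture}[Erde {\cite[Section 3]{Erde}}]\label{c:erde}
Every graph has a canonical sequence of tree-decompositions $(T_k,\cc V_k)$, each refining the one before and the last distinguishing the maximal tangles, such that $(T_k,\cc V_k)$ distinguishes the $k$-tangles and its $k$-inessential parts have torsos of branch-width $<\!k$.
\end{conjecture}

It is understood here that $(T_k,\cc V_k)$ has adhesion $<\!k$, so that every $k$-tangle is contained in one of its parts. We will see that dropping this requirement does not affect the truth of the conjecture.

We answer Erde's question exactly. Let
\[
f(k)=\max\left\{k-1,\ \left\lfloor\frac{4k-8}{3}\right\rfloor,\ \left\lfloor\frac{7k-19}{5}\right\rfloor,\ \left\lfloor\frac{10k-32}{7}\right\rfloor,\ \left\lfloor\frac{3k-15}{2}\right\rfloor\right\}.
\]
Then $f(k)=k-1$ for $k\le7$, while $f(k)\ge k$ for $k\ge8$, and $f(k)=\lfloor(3k-15)/2\rfloor$ for $k\ge35$.

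\begin{theorem}\label{t:upper}
Every graph $G$ has a sequence $(T_k,\cc V_k)_{k\ge1}$ of canonical tree-decompositions such that, for every $k$,
\begin{itemize}
\item $(T_k,\cc V_k)$ has adhesion $<\!k$ and efficiently distinguishes any two tangles which some separation of order $<\!k$ distinguishes;
\item $(T_{k+1},\cc V_{k+1})$ refines $(T_k,\cc V_k)$;
\item the torso of every $k$-inessential part of $(T_k,\cc V_k)$ has branch-width at most $f(k)$.
\end{itemize}
\end{theorem}

For $3\le k\le7$ the bound is attained by the complete graph on $\lfloor3(k-1)/2\rfloor$ vertices. For larger $k$ it cannot be lowered either, even if we give up canonicity and efficiency and consider only two orders.

\begin{theorem}\label{t:lower}
For every $k\ge8$ there are a graph $G$ with no $k$-tangle and an integer $j<k$ such that every tree-decomposition of $G$ of adhesion $<\!k$ which distinguishes the $j$-tangles has a part whose torso has branch-width at least $f(k)$.
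\end{theorem}

So the bound in Conjecture \ref{c:erde} holds precisely for $k\le7$. The loss comes only from tangles whose order is not much larger than that of the separations which distinguish them. If we leave those out we keep the original bound, and obtain a strengthening of Theorem \ref{t:erde}.

\begin{theorem}\label{t:fixed}
For every graph $G$ and every $k\ge1$ there is a canonical tree-decomposition of adhesion $<\!k$ such that
\begin{itemize}
\item it efficiently distinguishes any two tangles of order at least $\min\{k,(4n-2)/3\}$, where $n<k$ is the least order of a separation distinguishing them;
\item the torso of every $k$-inessential part has branch-width $<\!k$.
\end{itemize}
\end{theorem}

The first condition covers all pairs of $k$-tangles, and also all pairs with $n\le5$ and $n<k$.

As in \cite{Erde}, our starting point is that an efficient separation can be uncrossed with other separations at no cost. We use this to lift a tangle of a torso to an orientation of the separations of $G$. Lifting of this kind is known to work for the `titanic' sets of Robertson and Seymour \cite{GMX}; see Geelen, Gerards and Whittle \cite{GGW}, and Korhonen and Oum \cite{KO} for a recent account of the corresponding fact about branch-decompositions. Efficient separations need not be titanic, and three separations which cover $G$ may cut some of them into three pieces. Our main task is to share these out among the three sides as cheaply as possible. The five terms in $f(k)$ correspond to there being none, one, two, three, or at least four of them.

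Section \ref{s:back} collects the definitions and results that we need. In Section \ref{s:upper} we state our central lemma, deduce Theorems \ref{t:upper} and \ref{t:fixed} from it, and prove it. In Section \ref{s:lower} we construct the graphs for Theorem \ref{t:lower}.

\section{Background material}\label{s:back}
\subsection{Separations and tree-decompositions}
Let $G$ be a graph with vertex set $V$. Some sets of vertices \emph{cover} $G$ if the subgraphs which they induce have union $G$. A \emph{separation} is a pair $(A,B)$ of sets which cover $G$. Its \emph{separator} is $A\cap B$, its \emph{order} is $|A\cap B|$, and its \emph{inverse} is $(B,A)$. We say that some separations cover $G$ if their first sides do. We will often use the following observation.
\begin{equation}\label{e:clique}
\parbox{0.86\textwidth}{Three sets cover a complete graph if and only if one of them contains all of its vertices, or each of its vertices lies in at least two of them.}
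\end{equation}

We write $(A,B)\le(C,D)$ if $A\subseteq C$ and $B\supseteq D$. Two separations are \emph{nested} if one is comparable with the other or with its inverse. A \emph{star} is a set $\sigma$ of separations such that $(C,D)\le(D',C')$ for all distinct $(C,D),(C',D')\in\sigma$. The \emph{torso} of $\sigma$ is obtained from the subgraph induced on $\bigcap_{(C,D)\in\sigma}D$ by making the separator of each element of $\sigma$ complete. The torso of the empty star is $G$.

Let $(T,\cc V)$ be a tree-decomposition of $G$, with parts $V_t$. Each directed edge $(t',t)$ of $T$ \emph{induces} a separation, whose first side is the union of the parts on the side of $t'$ and whose second side is the union of the other parts. Its separator $V_{t'}\cap V_t$ is an \emph{adhesion set}, and the \emph{adhesion} is the largest size of such a set. The separations induced by the edges directed towards $t$ form a star $\sigma_t$, whose torso has vertex set $V_t$ and is called the \emph{torso of $V_t$}. One tree-decomposition \emph{refines} another if it induces all the separations that the other induces.

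A nested set of separations, closed under inverses and with no side equal to $V$, is the set of induced separations of a tree-decomposition. If the set is invariant under the automorphisms of $G$, then the tree-decomposition can be taken to be canonical \cite{CDHS}.

\subsection{Tangles and branch-width}
A \emph{$k$-tangle}, or \emph{tangle of order $k$}, is a set $\tau$ of separations of order $<\!k$ which contains exactly one of $(A,B)$ and $(B,A)$ for every separation of order $<\!k$, and in which no three elements, not necessarily distinct, cover $G$. Thus a separation $(A,B)$ of order $<\!k$ lies in $\tau$ as soon as $(B,A)$ and two elements of $\tau$ cover $G$. In particular:
\begin{equation}\label{e:small}
\parbox{0.86\textwidth}{$(Y,V)\in\tau$ whenever $|Y|<k$. If $(A,B)\in\tau$, then $\tau$ contains every separation of order $<\!k$ which is at most $(A,B)$ or has the form $(A\cup Y,B)$.}
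\end{equation}
A $k$-tangle is \emph{contained} in a part $V_t$ if it includes $\sigma_t$.

A \emph{branch-decomposition} of $G$ is a tree with all degrees $1$ or $3$ whose leaves are the edges of $G$. Each edge of the tree splits $E(G)$ into two sets, and its \emph{width} is the number of vertices incident with edges from both. The \emph{branch-width} $\bw(G)$ is the least $w$ for which some branch-decomposition has all widths at most $w$. It is $0$ if $G$ has at most one edge. It does not increase on passing to a subgraph.

\begin{theorem}[Robertson and Seymour {\cite[(4.3) and (5.1)]{GMX}}]\label{t:dual}
If $\bw(G)\ge k\ge1$ then $G$ has a $k$-tangle. Moreover, the tree-width of $G$ is less than $\max\{2,\lfloor3\bw(G)/2\rfloor\}$.
\end{theorem}

\subsection{Canonical tree-decompositions distinguishing tangles}
A separation \emph{distinguishes} two tangles, possibly of different orders, if one contains it and the other contains its inverse. It does so \emph{efficiently} if no separation of smaller order distinguishes them. A tree-decomposition distinguishes two tangles (efficiently) if one of its induced separations does.

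\begin{theorem}[Diestel, Hundertmark and Lemanczyk \cite{DHL}; see also \cite{CK}]\label{t:tot}
Every graph has a nested set $\cc N$ of separations, closed under inverses and invariant under automorphisms, such that every element of $\cc N$ efficiently distinguishes two tangles, and any two tangles which can be distinguished are distinguished efficiently by an element of $\cc N$.
\end{theorem}

\section{Bounding the branch-width of the inessential parts}\label{s:upper}
Let us say that a separation $(C,D)$ of order $n$ is \emph{anchored} by a tangle $\tau$ if $\tau$ contains $(D,C)$, but also contains every separation $(C',D')\le(C,D)$ of order $<\!n$. Note that $\tau$ then has order at least $n+1$.

Suppose that $(C,D)$ efficiently distinguishes $\tau$ from $\tau'$, with $(C,D)\in\tau'$. Every $(C',D')\le(C,D)$ of order $<\!n$ lies in $\tau'$ by \eqref{e:small}, and hence in $\tau$ by efficiency. So $(C,D)$ is anchored by $\tau$. Our central lemma needs only this one-sided property.

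\begin{lemma}\label{l:main}
Let $k\ge1$, and let $\sigma$ be a star of separations of $G$ of order $<\!k$, each of which is anchored by some tangle. Suppose that no $k$-tangle of $G$ includes $\sigma$, and let $H$ be the torso of $\sigma$. Then the following hold.
\begin{itemize}
\item[(a)] $\bw(H)\le f(k)$.
\item[(b)] If each element of $\sigma$, of order $n$ say, is anchored by a tangle of order at least $\min\{k,(4n-2)/3\}$, then $\bw(H)<k$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorems \ref{t:upper} and \ref{t:fixed}]
Take $\cc N$ from Theorem \ref{t:tot}. By \eqref{e:small}, no element of $\cc N$ has a side equal to $V$. Let $(T_k,\cc V_k)$ be the canonical tree-decomposition given by the elements of $\cc N$ of order $<\!k$. The first two conditions of Theorem \ref{t:upper} are clear, and the third is Lemma \ref{l:main}(a) applied to the stars $\sigma_t$.

For Theorem \ref{t:fixed}, keep only those elements of $\cc N$, of order $n<k$ say, which efficiently distinguish two tangles of order at least $\min\{k,(4n-2)/3\}$. They form an invariant set which distinguishes all the required pairs efficiently, and Lemma \ref{l:main}(b) applies to its $k$-inessential parts.
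\end{proof}

The proof shows that the bound $f(k)$ does not depend on how the tree-decomposition was built. It holds whenever the adhesion is $<\!k$ and every induced separation efficiently distinguishes two tangles.

\subsection{Lifting a tangle from the torso}\label{s:lift}
We fix some notation for the rest of Section \ref{s:upper}. Let $\sigma$ and $H$ be as in Lemma \ref{l:main}, and put $W=V(H)$ and $w=k-1$. For $s=(C_s,D_s)\in\sigma$ let $X_s=C_s\cap D_s$ and $n_s=|X_s|$, and let $\tau_s$ be a tangle of largest order anchoring $s$. Each $X_s$ is a subset of $W$, and the sets $V\sm D_s$ are disjoint with union $V\sm W$.

Let $K=f(k)+1$ for the proof of (a), and $K=k$ for the proof of (b). By Theorem \ref{t:dual} it is enough to derive a contradiction from the assumption that $H$ has a $K$-tangle $\theta$.

For $A\subseteq V$ and $\rho\subseteq\sigma$ let
\[
A^\rho=(A\cap W)\cup\bigcup_{s\in\rho}X_s .
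\]
If $(A,B)$ is a separation of $G$, then $(A,B)^\rho:=(A^\rho,B^{\sigma\sm\rho})$ is a separation of $H$. Its separator is contained in
\begin{equation}\label{e:sep}
(A\cap B\cap W)\ \cup\ \bigcup_{s\in\rho}(X_s\sm A)\ \cup\ \bigcup_{s\in\sigma\sm\rho}(X_s\sm B).
\end{equation}

\begin{lemma}\label{l:step}
If $(A,B)^\rho$ and $(A,B)^{\rho\cup\{s\}}$ both have order $<\!K$, then $\theta$ contains both or neither of them.
\end{lemma}
\begin{proof}
The first of them, the inverse of the second, and $(X_s,W)\in\theta$ cover $H$. The second and the inverse of the first also cover $H$.
\end{proof}

For a separation $(A,B)$ of $G$ let
\[
y_s(A,B)=|(A\cap B)\sm D_s|\qquad\text{and}\qquad L(A,B)=\{s\in\sigma:|X_s\sm A|\le y_s(A,B)\}.
\]
The separation $(A\cap C_s,B\cup D_s)\le s$ has order
\begin{equation}\label{e:corner}
n_s+y_s(A,B)-|X_s\sm A|.
\end{equation}
Since $\tau_s$ anchors $s$, it follows that
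\begin{equation}\label{e:lean}
s\notin L(A,B)\quad\Longrightarrow\quad(A\cap C_s,B\cup D_s)\in\tau_s .
\end{equation}

\begin{lemma}\label{l:lift}
Let $\tau$ be the set of separations $(A,B)$ of $G$ of order $<\!k$ such that $(A,B)^{L(A,B)}\in\theta$. Then $\tau$ contains exactly one of $(A,B)$ and $(B,A)$ for each separation of order $<\!k$, no two elements of $\tau$ cover $G$, and $\sigma\subseteq\tau$.
\end{lemma}
\begin{proof}
If $(A,B)$ and $(A',B')$ cover $G$, then
\begin{equation}\label{e:two}
L(A,B)\cup L(A',B')=\sigma .
\end{equation}
Indeed, for $s$ in neither set, $A\cap C_s$, $A'\cap C_s$ and $D_s$ cover $G$, and by \eqref{e:lean} they are first sides of elements of $\tau_s$.

Let $(A,B)$ have order $<\!k$, and call $\rho$ \emph{admissible} for $(A,B)$ if $\sigma\sm L(B,A)\subseteq\rho\subseteq L(A,B)$. By \eqref{e:two}, $L(A,B)$ is admissible. For admissible $\rho$, \eqref{e:sep} shows that $(A,B)^\rho$ has order at most
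\[
|A\cap B\cap W|+\sum_{s\in\sigma}y_s(A,B)=|A\cap B|<K.
\]
So by Lemma \ref{l:step} we may use any admissible $\rho$ to test whether $(A,B)\in\tau$. The inverse of $(A,B)^\rho$ is $(B,A)^{\sigma\sm\rho}$, and $\sigma\sm\rho$ is admissible for $(B,A)$. This proves the first claim.

If two elements of $\tau$ covered $G$, then by \eqref{e:two} the corresponding elements of $\theta$ would cover $H$. Finally, $\{s\}$ is admissible for $s\in\sigma$, and $(C_s,D_s)^{\{s\}}=(X_s,W)\in\theta$.
\end{proof}

\subsection{Proof of Lemma \ref{l:main}}
No $k$-tangle includes $\sigma$, so there are $(A_i,B_i)\in\tau$, $i=1,2,3$, which cover $G$. Choose them with $\sum_i(|A_i|-|B_i|)$ as small as possible. Throughout, $\{i,j,l\}=\{1,2,3\}$.

The orders of $(A_i\cap B_j,B_i\cup A_j)$ and $(A_j\cap B_i,B_j\cup A_i)$ have the same sum as those of $(A_i,B_i)$ and $(A_j,B_j)$. So one of them, say the first, has order $<\!k$. It lies in $\tau$, as its inverse and $(A_i,B_i)$ cover $G$. Using it in place of $(A_i,B_i)$ we still cover $G$, so by minimality the two are equal. Hence $A_i\subseteq B_j$ and $A_j\subseteq B_i$. Now $(A_i,A_j\cup A_l)$ has order $<\!k$, and lies in $\tau$ for the same reason. Passing to these separations, we may assume that
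\[
B_i=A_j\cup A_l\qquad\text{for }i=1,2,3.
\]

\paragraph{The free separations.}
Let $L_i=L(A_i,B_i)$, let $F=\sigma\sm(L_1\cup L_2\cup L_3)$, and let $r=|F|$. We call the elements of $F$ \emph{free}. For $e\in F$ put
\[
x_i(e)=|X_e\sm B_i|,\qquad a_i(e)=|X_e\sm A_i|,\qquad y_i(e)=y_e(A_i,B_i),\qquad p_i(e)=a_i(e)-x_i(e).
\]
So $x_i(e)$ counts the vertices of $X_e$ which lie in $A_i$ only. For $S\subseteq F$ we write $x_i(S)=\sum_{e\in S}x_i(e)$, and likewise for other functions on $F$.

\begin{lemma}\label{l:free}
Let $e\in F$, and let $m$ be the order of $\tau_e$. Then, omitting the argument $e$,
\begin{itemize}
\item[(i)] $p_1+p_2+p_3\le n_e$, \ $2x_l\le p_i+p_j$, \ and \ $y_i\le y_j+y_l$;
\item[(ii)] $x_i<y_i<a_i$, and so $p_i>0$;
\item[(iii)] $m<k$, and so $n_e\le w-1$; moreover $3m\le4n_e-3$.
\end{itemize}
\end{lemma}
\begin{proof}
A vertex of $X_e$ in $A_i$ only contributes $-1$ to $p_i$ and $1$ to each of $p_j$ and $p_l$. A vertex of $X_e$ in $A_j$ and $A_l$ only contributes $1$ to $p_i$ and nothing else, and a vertex in all three sets contributes nothing. Every vertex counted by $y_i$ is counted by $y_j$ or $y_l$. This proves (i).

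As $e$ is free we have $y_i<a_i$, and by \eqref{e:lean} each $A_i\cap C_e$ is the first side of an element of $\tau_e$. Consider $(B_i\cap C_e,A_i\cup D_e)$. It does not lie in $\tau_e$, since $B_i\cap C_e$, $A_i\cap C_e$ and $D_e$ cover $G$. Nor does its inverse, since $A_i\cup D_e$, $A_j\cap C_e$ and $A_l\cap C_e$ cover $G$. Hence its order is at least $m$, which by \eqref{e:corner} means that
\[
n_e+y_i-x_i\ge m>n_e .
\]
This gives (ii). Summing over $i$ and using $y_i-x_i\le p_i-1$ gives $3m\le4n_e-3$.

If $m\ge k$, then $(B_i,A_i)\in\tau_e$ for some $i$, because $A_1,A_2,A_3$ cover $G$. This is impossible, as $B_i$, $A_i\cap C_e$ and $D_e$ also cover $G$.
\end{proof}

For $S\subseteq F$ let
\[
s_i(S)=(A_i(S),B_i(S)):=(A_i,B_i)^{L_i\cup S},
\]
and say that $S$ \emph{fits} $i$ if $s_i(S)\in\theta$. By the definition of $\tau$, the empty set fits every $i$. Since $\theta$ is a tangle,
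\begin{equation}\label{e:goal}
\text{there are no sets $S_1,S_2,S_3$ with union $F$ such that $S_i$ fits $i$ for each $i$.}
\end{equation}
In particular $F\ne\emptyset$. Under the hypothesis of (b) this contradicts Lemma \ref{l:free}(iii), and so (b) is proved. From now on $r\ge1$ and $K=f(k)+1$. In terms of $w$ this gives
\begin{equation}\label{e:K}
3K\ge4w-3,\qquad5K\ge7w-11,\qquad7K\ge10w-21,\qquad2K\ge3w-11 .
\end{equation}

\paragraph{Two bounds on the order of $s_i(S)$.}
Let $Z$ be the set of vertices which lie in at least two of $A_1,A_2,A_3$, and in $D_e$ for every $e\in F$. Then
\begin{equation}\label{e:budget}
|Z\cap A_i|+y_i(F)=|A_i\cap B_i|\le w .
\end{equation}
Put
\[
\beta_i=|Z\cap A_i|+x_i(F)\qquad\text{and}\qquad\lambda_i(S)=|Z|+x_i(F\sm S)+x_j(S)+x_l(S).
\]
By Lemma \ref{l:free}(ii) we have $\beta_i\le w-r$.

In the set \eqref{e:sep} for $s_i(S)$, each $s\in\sigma\sm F$ contributes at most $y_s(A_i,B_i)$ vertices, by \eqref{e:two}. So $s_i(S)$ has order at most
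\[
|Z\cap A_i|+x_i(F\sm S)+\Big|\bigcup_{e\in S}X_e\sm A_i\Big|.
\]
The last term is at most $a_i(S)$. It is also at most $|Z\sm A_i|+x_j(S)+x_l(S)$. Hence
\begin{equation}\label{e:order}
\text{$s_i(S)$ has order at most $\min\{\beta_i+p_i(S),\ \lambda_i(S)\}$.}
\end{equation}
The same comparison shows that $\beta_i+p_i(e)\le\lambda_i(\{e\})$.

The key inequality is that, for all disjoint $P,R\subseteq F$,
\begin{equation}\label{e:key}
\lambda_i(P)+\lambda_i(R)\le3w-2r-|P\cup R| .
\end{equation}
To see this we use Lemma \ref{l:free}. An element of $P\cup R$ contributes $x_1+x_2+x_3\le y_1+y_2+y_3-3$ to the left-hand side. Any other free separation contributes $2x_i\le2y_i-2\le y_1+y_2+y_3-2$. Finally $2|Z|+y_1(F)+y_2(F)+y_3(F)\le3w$, by summing \eqref{e:budget} over $i$.

Let $c=K-w+r$. By \eqref{e:order} and Lemma \ref{l:step},
\begin{equation}\label{e:cheap}
\text{if $p_i(S)<c$ then $S$ fits $i$.}
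\end{equation}
Call $e\in F$ \emph{light} for $i$ if $\beta_i+p_i(e)<K$, and \emph{heavy} for $i$ otherwise. If $e$ is light for $i$ then $\{e\}$ fits $i$. If it is heavy for $i$ then $p_i(e)\ge c$ and $\lambda_i(\{e\})\ge K$. Recall that
\begin{equation}\label{e:psum}
p_1(e)+p_2(e)+p_3(e)\le w-1 .
\end{equation}
Since $3c\ge w$ by \eqref{e:K}, every free separation is light for some index. We now consider three cases.

\paragraph{Case 1: $r\ge5$.}
We use a moving-knife argument, of the kind familiar from fair division \cite{DS}. Here $2c\ge w-1$ by \eqref{e:K}. As each $p_i(e)$ is positive, \eqref{e:psum} shows that every free separation is light for at least two indices.

Write $F=\{e_1,\dots,e_r\}$ and $P_t=\{e_1,\dots,e_t\}$. Take the largest $t\ge0$ for which there is an index, say $1$, with $\lambda_1(P_u)<K$ for all $1\le u\le t$. By Lemma \ref{l:step}, $P_t$ fits $1$. So $t<r$ by \eqref{e:goal}, and we may assume that $e_{t+1}$ is light for $2$.

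By the choice of $t$ there is some $1\le u\le t+1$ with $\lambda_3(P_u)\ge K$. For every non-empty $R\subseteq F\sm P_{t+1}$, \eqref{e:key} gives
\[
\lambda_3(P_u)+\lambda_3(R)\le3w-12<2K,
\]
and so $\lambda_3(R)<K$. Hence $F\sm P_{t+1}$ fits $3$, by Lemma \ref{l:step}. This contradicts \eqref{e:goal}.

\paragraph{Case 2: $r\le3$.}
By \eqref{e:goal} we cannot assign to the free separations distinct indices for which they are light. By Hall's theorem and symmetry, either two of them are both heavy for $2$ and $3$, or $r=3$ and all three are heavy for $3$. In both situations $r\ge2$, so $5c\ge2w-1$ by \eqref{e:K}. If $r=3$ then also $7c\ge3w$. Therefore
\begin{equation}\label{e:c}
2(w-1-2c)<c,\qquad\text{and}\qquad3(w-1-2c)<c\ \text{ if }r=3 .
\end{equation}

A free separation which is heavy for $2$ and $3$ has $p_1\le w-1-2c$. If there are at least two of these then, by \eqref{e:c} and \eqref{e:cheap}, the set of all of them fits $1$. At most one free separation remains, and it is light for $2$ or $3$. This contradicts \eqref{e:goal}.

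So suppose that $r=3$ and that every free separation is heavy for $3$. We will cover one of the sets $X_e$ by means of the second alternative in \eqref{e:clique}. We first claim that some $e_0\in F$ satisfies
\begin{equation}\label{e:split}
\beta_3+x_1(e_0)+x_2(e_0)<K .
\end{equation}
Let $z=|Z\sm A_3|$ and $b=x_1(F)+x_2(F)$. Then $\lambda_3(\emptyset)=\beta_3+z$ and $b+2z\le\beta_1+\beta_2$. By heaviness and \eqref{e:key},
\[
3K\le\sum_{e\in F}\lambda_3(\{e\})=2\lambda_3(\emptyset)+\lambda_3(F)\le\beta_3+z+3w-9 .
\]
If the claim fails then also $3K\le3\beta_3+b$. Adding twice the first inequality to the second gives
\[
9K\le\beta_1+\beta_2+5\beta_3+6w-18\le13w-39 .
\]
However $9K=7K+2K\ge13w-32$ by \eqref{e:K}. This proves the claim.

Let $d=w-1-c$, so that $d<2c$, and $p_1(e)+p_2(e)\le d$ for all $e\in F$. We next divide the two elements $e,e'$ of $F\sm\{e_0\}$ between two sets $S_1$ and $S_2$ so that
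\[
p_1(S_1)<c,\qquad p_2(S_2)<c,\qquad p_1(S_1)+p_2(S_2)\le d .
\]
We may assume that $p_1(e)\le p_1(e')$. Then $S_1=\{e\}$ and $S_2=\{e'\}$ will do, unless $p_1(e)\ge c$ or $p_2(e')\ge c$. In the first event both elements have $p_2\le d-c$, and we put both in $S_2$. In the second both have $p_1\le d-c$, and we put both in $S_1$. This works because $2(d-c)<c$ by \eqref{e:c}, and $2(d-c)\le d$.

By Lemma \ref{l:free}(i) we have $x_3(e_0)\le d/2$. Since $7c\ge3w$, it follows that $d+x_3(e_0)\le3d/2<2c-1$. So we can partition $X_{e_0}\sm B_3$ into sets $Y_1$ and $Y_2$ with $p_i(S_i)+|Y_i|<c$ for $i=1,2$. Let $S_3=\emptyset$ and $Y_3=(X_{e_0}\sm B_1)\cup(X_{e_0}\sm B_2)$.

Each $S_i$ fits $i$. By \eqref{e:order} and \eqref{e:split} the three separations $(A_i(S_i)\cup Y_i,B_i(S_i))$ have order $<\!K$, so they lie in $\theta$ by \eqref{e:small}. Every vertex of $X_{e_0}$ lies in two of their first sides, and every other $X_s$ is contained in one of them. Hence they cover $H$, a contradiction.

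\paragraph{Case 3: $r=4$.}
By \eqref{e:key} and \eqref{e:K}, for every $S\subseteq F$ and every $i$,
\begin{equation}\label{e:half}
\lambda_i(S)<K\quad\text{or}\quad\lambda_i(F\sm S)<K .
\end{equation}
Adding an element to $S$ changes $\lambda_i(S)$ by an amount which does not depend on $S$. By adding first those elements for which this amount is negative, we deduce from Lemma \ref{l:step} that
\begin{equation}\label{e:chain}
\text{if $S\subseteq S'$ and $\lambda_i(S),\lambda_i(S')<K$, then $S$ fits $i$ if and only if $S'$ does.}
\end{equation}

Suppose that every free separation is light for every index. By \eqref{e:half} some pair has $\lambda_1<K$, and it fits $1$ by Lemma \ref{l:step}. The other two elements fit $2$ and $3$, contrary to \eqref{e:goal}.

So we may assume that some $e$ is heavy for $3$. Then $\lambda_3(F\sm\{e\})<K$. Since $e$ is light for $1$ or $2$, the set $F\sm\{e\}$ does not fit $3$. By \eqref{e:chain} and \eqref{e:half} it follows that
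\[
\lambda_3(\emptyset)\ge K\qquad\text{and}\qquad\lambda_3(F)<K .
\]

Let $z=|Z\sm A_3|$ and $x=x_1+x_2+x_3$. Then $z=\lambda_3(\emptyset)-\beta_3\ge K-w+4\ge(w-3)/2$, and
\[
x(F)+2z\le\lambda_3(\emptyset)+\lambda_3(F)\le3w-12 .
\]
In particular $x(F)\le2w-2$. Split $F$ into two pairs, one consisting of the elements with the largest and the smallest value of $x$. Since $x\le w-1$ on $F$, this pair has sum at most $(x(F)+2w-2)/3$. The other pair has sum at most $2x(F)/3$, which is no larger than this bound. By \eqref{e:half} one of the two pairs, $P$ say, has $\lambda_3(P)<K$. Since $F$ does not fit $3$, neither does $P$, by \eqref{e:chain}. So
\[
(B_3(P),A_3(P))\in\theta .
\]

We have $x(P)\le(5w-14-2z)/3$ and $\beta_3\le w-4$, and \eqref{e:key} gives $2\lambda_3(\emptyset)\le3w-8$. Therefore
\[
\beta_3+z+x(P)\le\frac{5w-14+\lambda_3(\emptyset)+2\beta_3}{3}\le\frac{17w-52}{6}<2K-2,
\]
where the last step uses $12K=3\cdot2K+2\cdot3K\ge17w-39$.

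Let $X$ be the union of the two sets $X_s$ with $s\in P$. The set $X\sm(A_3\cap B_3)$ has at most $z+x(P)$ vertices, of which at most $\beta_3<K$ lie outside $B_3$. So we can partition it into sets $Y$ and $Y'$ with $Y\cap A_3=\emptyset$, $\beta_3+|Y|<K$ and $|Y'|<K$. By \eqref{e:small}, the separations
\[
(B_3(P),A_3(P)),\qquad(A_3(\emptyset)\cup Y,B_3(\emptyset)),\qquad(Y',W)
\]
all lie in $\theta$. Every vertex of $X$ lies in two of their first sides. The first two of these sides cover $G[W]$, and each $X_s$ with $s\notin P$ is contained in one of those two. So the three separations cover $H$. This contradiction completes the proof of Lemma \ref{l:main}.\qed

\section{Graphs which attain the bound}\label{s:lower}
Again let $w=k-1$. We first describe the torsos that we want, and then build graphs in which they cannot be avoided.

\subsection{Forcing a torso}
A \emph{$w$-frame} is a graph $H$ which is the union of complete graphs on sets $R_1,R_2,R_3$, the \emph{rows}, and $X_1,\dots,X_r$, the \emph{columns}, where $r\ge1$, subject to the conditions below. Rows and columns are both called \emph{lines}. The \emph{cell} $X_e^i$ is the set of vertices of $X_e$ which lie in $R_i$ and in no other row, and $x_i(e)=|X_e^i|$.
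\begin{itemize}
\item[(F1)] Every vertex lies in a row, and a vertex which lies in only one row lies in exactly one column.
\item[(F2)] Each row has $w-r$ vertices, and all columns have the same size $n<w$. Any two lines together contain at least $w$ vertices.
\item[(F3)] $x_i(e)\le x_j(e)+x_l(e)$ for each $e$, whenever $\{i,j,l\}=\{1,2,3\}$.
\item[(F4)] $H$ is $(w+1)$-connected.
\end{itemize}

\begin{lemma}\label{l:frame}
For every $w$-frame $H$ there is a graph $G$ with no $(w+1)$-tangle which has the following property. Every tree-decomposition of $G$ which distinguishes its $(n+1)$-tangles has each column of $H$ as an adhesion set. If it also has adhesion at most $w$, then $H$ is a subgraph of one of its torsos.
\end{lemma}
\begin{proof}
Let $W=V(H)$. For each $e$ take sets $Y_e^1,Y_e^2,Y_e^3$ of new vertices, with $|Y_e^i|=x_i(e)+1$, such that each of these vertices lies in at least two of the three sets. By (F3) this is possible: let the two smaller sets have the largest as their union. We call the sets
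\[
Q_e^i=(X_e\cap R_i)\cup Y_e^i
\]
the \emph{pieces} of $X_e$. By (F3) they have at most $n+1\le w$ vertices. Extend each row and each piece $Q$, using new vertices, to a set $\widehat Q$ of size $\lfloor3w/2\rfloor$. Let $G$ be the union of the complete graphs on these sets, which we call its \emph{big cliques}.

\medskip\noindent\emph{$G$ has no $(w+1)$-tangle.}
Suppose that $\tau$ is one. For a set $\cc A$ of big cliques, let $s(\cc A)$ be the separation whose first side is the union of $\cc A$ and whose second side is the union of the other big cliques.

Let $Q$ be a row or a piece. We can cover the complete graph on $\widehat Q$ by three subsets $Q_0,Q_1,Q_2$ of size at most $w$ with $Q\subseteq Q_0$: take $|Q_0|=w$, and let $Q_1$ and $Q_2$ each consist of $\widehat Q\sm Q_0$ and one half of $Q_0$. If $\tau$ contained the inverse $(B,\widehat Q)$ of $s(\{\widehat Q\})$, then by \eqref{e:small} it would contain $(B\cup Q_0,\widehat Q)$, $(Q_1,V)$ and $(Q_2,V)$, which cover $G$. So $s(\{\widehat Q\})\in\tau$.

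Now let $\cc A$ consist of $\widehat R_i$ and the cliques $\widehat Q_e^i$ for $e$ in some set $S$. The separator of $s(\cc A)$ lies in the set obtained from $R_i$ by replacing $X_e^i$ with $Y_e^i$ for each $e\in S$. So its order is at most $w-r+|S|\le w$, and $s(\cc A)\in\tau$ by induction on $|S|$. Taking $S=\{1,\dots,r\}$ and $i=1,2,3$, we get three elements of $\tau$ which cover $G$, a contradiction.

\medskip\noindent\emph{Separations of order $<\!w$.}
Let $(A,B)$ be a separation of $G$ of order $<\!w$. Each big clique is contained in exactly one side. We say that a row \emph{belongs} to the side containing its big clique, and that a column belongs to the side containing at least two of the big cliques of its pieces. Let $A'$ and $B'$ be the unions of the lines belonging to $A$ and to $B$. Then $(A',B')$ is a separation of $H$.

Consider a vertex $v\in A'\cap B'$ which is not in $A\cap B$, say $v\notin B$. Then $v$ lies in a column $X_e$ belonging to $B$, and every piece of $X_e$ containing $v$ has its big clique in $A$. At most one piece $Q_e^i$ has its big clique in $A$, so $v\in X_e^i$, and $Y_e^i\subseteq(A\cap B)\sm W$. Since $|X_e^i|<|Y_e^i|$, it follows that $|A'\cap B'|\le|A\cap B|<w$.

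By (F4) one of $A'$ and $B'$ equals $W$, and the other has fewer than $w$ vertices. So by (F2) there is a side of $(A,B)$ to which at most one line belongs. It is unique, as there are at least four lines, and we call it the \emph{minor} side.

We also note that if three separations $(A_i,B_i)$ of order $<\!w$ cover $G$, then each big clique is contained in some $A_i$. Otherwise it would meet each $A_i$ in at most $w-1$ vertices, and \eqref{e:clique} would give $2\lfloor3w/2\rfloor\le3(w-1)$.

\medskip\noindent\emph{A central tangle.}
Let $\tau_0$ be the set of separations of order $<\!w$ whose first side is minor. Suppose that three of them, $(A_i,B_i)$, cover $G$. Then exactly one row belongs to each $A_i$, and no column does. Hence each $A_i$ contains the big clique of exactly one piece of each column. Each row and each piece occurs in this way for exactly one $i$.

If $R_h$ belongs to $A_i$, then $A_i\cap B_i$ contains the $w-r-\sum_ex_h(e)$ vertices which $R_h$ shares with other rows. If $\widehat Q_e^h\subseteq A_i$, then $A_i\cap B_i$ contains $Y_e^h$. So the three orders add up to at least $3(w-r)+3r=3w$, a contradiction. Thus $\tau_0$ is a $w$-tangle.

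\medskip\noindent\emph{A tangle for each column.}
Let $(A,B)$ have order at most $n$, and suppose that $X_e$ belongs to its minor side $A$. Then all rows belong to $B$, so $W\subseteq B$. If some $\widehat Q_e^i$ were contained in $B$, then $A\cap B$ would contain $(X_e\sm X_e^i)\cup Y_e^i$, which has $n+1$ vertices. Therefore
\begin{equation}\label{e:forced}
\widehat Q_e^1\cup\widehat Q_e^2\cup\widehat Q_e^3\subseteq A\qquad\text{and}\qquad A\cap B=X_e .
\end{equation}

Let $\tau_e$ be the set of separations of order at most $n$ such that $X_e$ belongs to the second side. Suppose that three of them, $(A_i,B_i)$, cover $G$. Then each $A_i$ contains exactly one of the cliques $\widehat Q_e^h$. Since $\tau_0$ is a tangle, some $B_i$ is minor. By \eqref{e:forced} this $B_i$ contains all three cliques, a contradiction. Thus $\tau_e$ is an $(n+1)$-tangle.

The separations of order at most $n$ in $\tau_0$ form another $(n+1)$-tangle, and $s(\{\widehat Q_e^1,\widehat Q_e^2,\widehat Q_e^3\})$ distinguishes it from $\tau_e$. For any separation which distinguishes these two tangles, $X_e$ belongs to the minor side. By \eqref{e:forced} its separator is $X_e$.

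\medskip\noindent\emph{The torso.}
Let $(T,\cc V)$ distinguish the $(n+1)$-tangles of $G$. We have just shown that every column is an adhesion set. As the rows are complete in $G$, every line is contained in a part. So each separation induced by $(T,\cc V)$ restricts to a separation of $H$.

Suppose that the adhesion is at most $w$. By (F4), each induced separation has exactly one side containing $W$. Direct the edges of $T$ towards these sides and let $t$ be a sink, so that $W\subseteq V_t$. A column $X_e$ is the adhesion set of some edge of $T$. It is therefore contained in the adhesion set of the first edge of the path in $T$ which starts at $t$ and ends with that edge. So $X_e$ is complete in the torso of $V_t$, and this torso contains $H$.
\end{proof}

\subsection{Frames of large branch-width}
Let $H$ be a union of rows and columns satisfying (F1)--(F3). For a non-empty set $S\subseteq\{1,\dots,r\}$ put
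\[
\mu_i(S)=w-r+\Big|\bigcup_{e\in S}X_e\sm R_i\Big|-\sum_{e\in S}x_i(e).
\]
Let $(A,B)$ be a separation of $H$ with $A\sm B$ and $B\sm A$ non-empty, and assign each line to a side containing it. Each side receives a row. So, up to symmetry, $A$ receives exactly one row $R_i$, together with the columns in some set $S$. Then
\begin{equation}\label{e:mu}
A\sm B\subseteq\bigcup_{e\in S}X_e^i,\qquad S\ne\emptyset,\qquad\text{and}\qquad|A\cap B|\ge\mu_i(S).
\end{equation}
In particular, (F4) holds if $|H|>w+1$ and all the numbers $\mu_i(S)$ exceed $w$.

Given an integer $M$, call a cell $X_e^i$ \emph{loose} if $\mu_i(\{e\})<M$.

\begin{lemma}\label{l:count}
Let $H$ be a $w$-frame with $w\ge1$ such that $\mu_i(S)\ge M$ whenever $|S|\ge2$. If $\bw(H)<M$, then there are sets $A_1,A_2,A_3$ covering $H$ with the following properties, where $P_i$ is the set of vertices lying in $A_i$ only.
\begin{itemize}
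\item Each $P_i$ is empty or contained in a loose cell, and the non-empty $P_i$ lie in different rows and in different columns.
\item $|A_i\sm P_i|<M$ for each $i$, and $2\big(|H|-\sum_i|P_i|\big)\le\sum_i|A_i\sm P_i|\le3M-3$.
\end{itemize}
\end{lemma}
\begin{proof}
Take a branch-decomposition with all widths $<\!M$. Each edge of its tree defines a separation of $H$ of order $<\!M$. By \eqref{e:mu} we can write this as $(A,B)$, with $A\sm B$ empty or contained in a loose cell, and we direct the edge towards $B$. Since $H$ has minimum degree at least $2$, we may direct the edges at leaves away from the leaves.

A sink then has degree $3$. Let $A_1,A_2,A_3$ be the vertex sets of the three sets of edges that it defines. No edge of $H$ joins two different sets $P_i$, which gives the first property. The second holds because every vertex outside $P_1\cup P_2\cup P_3$ lies in two of the $A_i$.
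\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lower}]
By Lemma \ref{l:frame}, with $j=n+1$, it is enough to find for each $w\ge7$ a $w$-frame of branch-width at least $M:=f(w+1)$. Comparing the terms of $f$ gives
\[
M=\begin{cases}
\lfloor(4w-4)/3\rfloor&\text{if }7\le w\le20\text{ or }w\in\{22,23,25\},\\
\lfloor(7w-12)/5\rfloor&\text{if }w\in\{21,24,26,27,29,31\},\\
\lfloor(10w-22)/7\rfloor=44&\text{if }w=33,\\
\lfloor(3w-12)/2\rfloor&\text{if }w\in\{28,30,32\}\text{ or }w\ge34 .
\end{cases}
\]
We use frames with one, two, three and four columns respectively.

Apart from the cells, a frame consists of the set $Z_0$ of vertices in all three rows, and the sets $Z_i$ $(i=1,2,3)$ of vertices in exactly the two rows other than $R_i$. To describe it we give the sizes of the cells, the sizes $z_i=|Z_i|$, and the intersections of the columns with the sets $Z_i$. In each case (F1)--(F3) can be read off from these data. We compute $\mu$, which verifies (F4) and the hypothesis of Lemma \ref{l:count}, and then show that the conclusion of that lemma is impossible.

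\medskip\noindent\emph{One column.}
Write $w=3m+1+t$ with $m\ge2$ and $t\in\{0,1,2\}$, so that $M=4m+t$. Let the three cells and $Z_1,Z_2,Z_3$ have size $m$, let $z_0=t$, and let the column be the union of the cells. Then $\mu_i(\{1\})=4m+t>w$, and no cell is loose. But $2|H|=12m+2t>3M-3$.

\medskip\noindent\emph{Two columns.}
Let both columns have cells of sizes $(x_1,x_2,x_3)=(a,b,b)$. Let each column also contain $\varepsilon$ vertices of $Z_1$, different ones for the two columns. The parameters are as follows.
\[
\begin{array}{cc|cccccc|c}
w&M&a&b&\varepsilon&z_0&z_1&z_2=z_3&|H|\\\hline
21&27&8&6&0&1&5&1&48\\
24&31&9&7&0&0&6&2&56\\
26&34&10&7&1&0&8&2&60\\
27&35&10&8&0&1&6&2&63\\
29&38&11&8&1&1&8&2&67\\
31&41&12&9&0&1&8&2&73
\end{array}
\]
In every case $n=w-1$ and $M=w-2+a$, and
\[
\mu_1(S)=w-2+|S|(w-1-2a),\qquad\mu_2(S)=\mu_3(S)=w-2+|S|a .
\]
We have $w-1-2a\ge\max\{3,a/2\}$. So all these numbers exceed $w$, they are at least $M$ when $|S|=2$, and only the cells in $R_1$ are loose. Hence at most one $P_i$ is non-empty. But the table shows that $2(|H|-a)>3M-3$.

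\medskip\noindent\emph{Three columns.}
Here $w=33$ and $M=44$. Let each column have cells of sizes $(5,5,9)$, let $z_3=13$ and $z_0=z_1=z_2=1$, and let each column consist of its cells and $Z_3$. Then $n=32$, $|H|=73$, and
\[
\mu_1(S)=\mu_2(S)=30+9|S|,\qquad\mu_3(S)=43+|S| .
\]
The loose cells are those in $R_1$ and $R_2$. Since $2(73-5)>3\cdot43$, two of the $P_i$ are non-empty, and we may assume that $P_1\subseteq X_1^1$ and $P_2\subseteq X_2^2$ are non-empty and $P_3=\emptyset$.

Then $A_1\supseteq R_1\cup X_1$ and $A_2\supseteq R_2\cup X_2$. Each of these two unions has $44$ vertices and is disjoint from $X_3^3$. Each of the nine vertices of $X_3^3$ lies in two of the $A_i$, and so in $A_1$ or $A_2$. Thus $|A_1|+|A_2|\ge97$. But $|A_1|,|A_2|\le43+5$.

\medskip\noindent\emph{Four columns.}
Write $w=4m+4+2s+t$ with $m\ge6$ and $s,t\in\{0,1\}$, and put $u=3s+t$, so that $M=6m+u$. Let all twelve cells have size $m$, let $z_1=z_2=z_3=s$ and $z_0=t$, and let each column consist of its cells and $Z_1\cup Z_2\cup Z_3$. Then $n=3m+3s$ and
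\[
\mu_i(S)=(4+|S|)m+u ,
\]
which exceeds $w$, and is at least $M$ when $|S|\ge2$.

The $u$ vertices outside the cells are adjacent to all other vertices. If all three $P_i$ are non-empty, then these vertices lie in every $A_i$, and so $\sum_i|A_i\sm P_i|\ge2\cdot9m+3u=3M$. Otherwise $\sum_i|A_i\sm P_i|\ge2(10m+u)\ge3M$. Both are impossible.
\end{proof}

The smallest of these examples has $k=8$. The torso which it forces is obtained from the octahedron by replacing each vertex with two adjacent twins.

We promised to show that Conjecture \ref{c:erde} remains false when the adhesion is unrestricted. Take the frame $H$ with one column, $t=0$ and $m\ge4$, which is a $3m+1$-frame. Let $k=3m+2$ and let $G$ be given by Lemma \ref{l:frame}. Any tree-decomposition of $G$ which distinguishes its $(3m+1)$-tangles has the column as an adhesion set. So it is also a tree-decomposition of $G\cup H$, with the same torsos. Since $H$ has minimum degree $5m-1$, one of these torsos has tree-width at least $5m-1$. By Theorem \ref{t:dual} its branch-width is at least $10m/3>k-1$, although $G$ has no $k$-tangle.

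Our proof of Lemma \ref{l:main} relies on counting vertices, above all in \eqref{e:key}, whereas Erde's lemma for a fixed order holds in every universe of separations with a submodular order function. This leaves a natural problem.

\begin{question}
What takes the place of $f(k)$ for matroids, or for general connectivity functions, when a torso is formed by contracting each of the adjacent sides to a single element?
\end{question}

\end{document}
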